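\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ro}{ro}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\diag}{diag}
\newcommand{\sH}{\mathcal H}
\newcommand{\sS}{\mathcal S}
\newcommand{\sD}{\mathcal D}
\newcommand{\sB}{\mathcal B}
\newcommand{\fT}{\mathfrak T}
\newcommand{\la}{\lambda}
\newcommand{\dq}{\dot q}
\newcommand{\ddq}{\ddot q}
\newcommand{\qn}[1]{[\![#1]\!]}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Words and $q$-Schur superalgebras]
{Multiplication and semisimplicity in $q$-Schur superalgebras via words}
\author{Claude}
\date{Autonomous unpublished manuscript}
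\keywords{Hecke algebra, tensor space, multiplication formula,
$q$-Schur superalgebra}
\subjclass[2020]{20G43, 20C08, 17A70}

\begin{abstract}
We give short proofs of the multiplication formulas and the semisimplicity
criterion of Du, Gu and Zhou for $q$-Schur superalgebras. Each structure
constant in the formulas is the coefficient of a single word in tensor
space, and this coefficient is a geometric series. The proof uses no
division and works over any commutative ring. Every failure of
semisimplicity is then traced to one double coset basis element lying in
the radical. The same element settles the infinitesimal and little cases.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Beilinson, Lusztig and MacPherson \cite{BLM} built quantum
$\mathfrak{gl}_n$ from two formulas, which multiply a basis element of a
$q$-Schur algebra by a Chevalley generator. They proved the formulas by
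counting flags. Du and Gu \cite[\S\S2--3]{DG} found the super version by
computing with relative norms on tensor space. Du, Gu and Zhou
\cite[Theorem 4.1]{DGZ} then gave a proof inside the Hecke algebra, and
used the formulas to classify the semisimple $q$-Schur superalgebras
\cite[Theorem 5.4]{DGZ}. Both super proofs construct a reduced expression
for a shortest double coset representative, follow a generator through
that expression, and reassemble the outcome into basis elements. Formulas
of the same shape are easier to get for the action of the quantum
supergroup on polynomial or coordinate superalgebras \cite{DZ,LYZ}, but
those models are matched with the Schur superalgebra construction
afterwards, by comparing explicit formulas on both sides.

In this paper we show that neither the explicit reduced expression nor the
reassembling is needed. Tensor space has a basis of words, on which a
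generator acts by altering one letter (Lemma \ref{ef}). Each double coset
basis element is detected by one word, made of sorted blocks (Lemma
\ref{basis}). To find a structure constant, we start from that word and
ask which letter was altered. The candidates form a run of equal letters,
and their contributions form a geometric series. This proves the
multiplication formulas (Theorem \ref{mult}), for even and odd generators
at once.

The semisimplicity criterion (Theorem \ref{ss}) also has a short proof. In
\cite{DGZ}, its necessity is obtained from a separate analysis of type
$(1|1)$, two families of maximal vectors in type $(2|1)$, divided powers,
a triangular decomposition and a Schur functor. We replace these by one
matrix $A$, with a single nonzero column, such that
$\phi_A\sS\phi_A=0$ (Lemma \ref{rad}). The same matrix serves for every
algebra between the little and the full $q$-Schur superalgebra (Theorem
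\ref{little}). We allow any characteristic and also $q=1$, where the
criterion is due to Marko--Zubkov \cite{MZ} and Hemmer--Kujawa--Nakano
\cite[Theorem 1.3.1]{HKN}. The appendix explains a point of definition
that arises at $q=-1$.

The ingredients are not new. The word model and the basis theorem are due
to Du and Rui \cite{DR}. Lemma \ref{ef} is, up to normalisation, the
tensor space action of Jimbo \cite{Ji} and Mitsuhashi \cite{Mi}; for words
with sorted blocks it is essentially computed in \cite[\S2]{DG}. Reading a
product from one coefficient is the idea of Schur's product rule
\cite[\S2.3]{Gr}; see \cite[\S4]{Br} for a quantum version. The
two-dimensional modules in Lemma \ref{11}, and the idea of testing
semisimplicity at a one-row weight, come from \cite[\S5]{DGZ}. Our
contribution is the shorter route through these ideas. Beyond the
elementary theory of Hecke algebras and of semisimple rings, we quote only
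MacMahon's inversion formula and the semisimplicity of the Hecke algebra
when $\qn1_q\cdots\qn r_q\ne0$. Neither is used for the multiplication
formulas.

\section{The $q$-Schur superalgebra}

Fix integers $m,n\ge0$ and $r\ge1$ with $N=m+n\ge1$, a commutative ring
$R$, and $q\in R^\times$. We call $1,\dots,N$ \emph{letters}; a letter $i$
is \emph{even} if $i\le m$ and \emph{odd} otherwise. Put
$\qn s_t=1+t+\dots+t^{s-1}$ and
\[
(\dq_i,\ddq_i,q_i)=
\begin{cases}
(1,\ q,\ q)&\text{if $i$ is an even letter},\\
(-q^{-1},\ -1,\ q^{-1})&\text{if $i$ is an odd letter}.
\end{cases}
\]
Thus $\ddq_i=q\dq_i$ and $q_i=\dq_i\ddq_i$.

Let $W$ be the symmetric group on $\{1,\dots,r\}$, with generators
$s_p=(p,p+1)$ and length function $\ell$. Its Hecke algebra $\sH$ over $R$
has the standard basis $T_x$ ($x\in W$), and $T_p=T_{s_p}$ satisfies
$(T_p-q)(T_p+1)=0$.

A composition $\la\in\mathbb N^N$ of $r$ cuts $\{1,\dots,r\}$ into
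consecutive \emph{blocks} $I^\la_1,\dots,I^\la_N$ of sizes
$\la_1,\dots,\la_N$. Let $W_\la$ be the subgroup preserving every block,
and let $\sD_\la$ consist of the shortest elements of the cosets $W_\la x$.
For $x=x_1\cdots x_N\in W_\la$, where $x_k$ permutes $I_k^\la$, put
$\dq_\la(x)=\prod_k\dq_k^{\ell(x_k)}$. Define
\[
z_\la=\sum_{x\in W_\la}\dq_\la(x)T_x,\qquad
\fT=\bigoplus_\la z_\la\sH .
\]
(The element $z_\la$ is written $[xy]_\la$ in \cite{DGZ}.) We have
$z_\la T_p=\ddq_kz_\la$ when $p,p+1\in I_k^\la$. The module $z_\la\sH$ is
induced from the rank one module $Rz_\la$ of the parabolic subalgebra, and
has basis $z_\la T_d$ ($d\in\sD_\la$).

Let $A=(a_{i,j})$ be an $N\times N$ matrix over $\mathbb N$ with entry sum
$r$, row sums $\la=\ro(A)$ and column sums $\mu=\co(A)$. There is a unique
$d\in\sD_\la\cap\sD_\mu^{-1}$ with $a_{i,j}=|I_i^\la\cap d(I_j^\mu)|$, and
$d^{-1}W_\la d\cap W_\mu$ is a parabolic subgroup $W_\nu$. Write
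$M(m|n,r)$ for the set of those $A$ with $a_{i,j}\le1$ whenever the letters
$i$ and $j$ have different parity. For such $A$, let $\phi_A$ be the
$\sH$-endomorphism of $\fT$ which kills the summands other than $z_\mu\sH$
and satisfies
\begin{equation}\label{def}
\phi_A(z_\mu)=\sum_{x\in\sD_\nu\cap W_\mu}\dq_\mu(x)\,z_\la T_dT_x .
\end{equation}
The \emph{$q$-Schur superalgebra} $\sS_R(m|n,r)$ is the $R$-span of the
$\phi_A$. The element $1_\la=\phi_{\diag(\la)}$ is the projection onto
$z_\la\sH$. We shall not need the $\mathbb Z_2$-grading.

Lemma \ref{basis} reproves that the $\phi_A$ exist, are linearly
independent, and span $\End_\sH(\fT)$ if $1+q$ is not a zero divisor. In
particular, they span it over the Laurent polynomial ring
$\mathbb Z[q^{\pm1}]$. Hence, for every $R$, the span $\sS_R(m|n,r)$ is an
algebra, namely the specialisation of this generic endomorphism algebra.

\section{Acting on words}

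For a word $w=w_1\cdots w_s$ in our letters, let $|w|_i$ count the
occurrences of $i$, and let $\inv(w)$ count the pairs $p<p'$ with
$w_p>w_{p'}$. We call $w$ \emph{sorted} if $\inv(w)=0$, and say that $w$
has an \emph{ascent} at $p$ if $w_p<w_{p+1}$. The group $W$ acts on words
of length $r$ from the right, by permuting places.

For $d\in\sD_\la$, identify $z_\la T_d$ with the word $w$ defined by
$d(p)\in I^\la_{w_p}$. One recovers $d$ by numbering the $1$'s of $w$ from
left to right, then the $2$'s, and so on. So the words of length $r$ form
a basis of $\fT$, the $z_\la$ are the sorted words, and $\ell(d)=\inv(w)$.
Moreover,
\begin{equation}\label{act}
wT_p=\begin{cases}
ws_p&\text{if }w_p<w_{p+1},\\
\ddq_i\,w&\text{if }w_p=w_{p+1}=i,\\
q\,ws_p+(q-1)w&\text{if }w_p>w_{p+1}.
\end{cases}
\end{equation}
Indeed, in the first case $ds_p$ lies in $\sD_\la$ and is longer than $d$.
In the second, $d(p+1)=d(p)+1$, so $T_dT_p=T_{d(p)}T_d$. The third case
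follows from the first and the quadratic relation.

Given $\mu$, cut each word $w$ into blocks $w^{(1)},\dots,w^{(N)}$ of
lengths $\mu_1,\dots,\mu_N$. The \emph{type} of $w$ is the matrix with
$(i,k)$-entry $|w^{(k)}|_i$, and we put
\[
c(w)=\prod_k\dq_k^{\,\inv(w^{(k)})}.
\]
If $\co(A)=\mu$, let $w_A$ be the word of type $A$ whose blocks are all
sorted. Note that $c(w_A)=1$.

\begin{lemma}[cf.\ {\cite[5.8, 8.3]{DR}}]\label{basis}
For $A\in M(m|n,r)$ and $\mu=\co(A)$, the map $\phi_A$ is well defined, and
\begin{equation}\label{sum}
\phi_A(z_\mu)=\sum_{w\text{ of type }A}c(w)\,w .
\end{equation}
Hence the $\phi_A$ are linearly independent, and the coefficient of
$\phi_A$ in $\phi\in\sS_R(m|n,r)$ is the coefficient of $w_A$ in
$\phi(z_\mu)$. If $1+q$ is not a zero divisor, then
$\sS_R(m|n,r)=\End_\sH(\fT)$.
\end{lemma}

\begin{proof}
The word $z_\la T_d$ in \eqref{def} has type $A$. It is $w_A$, because $d$
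increases on each $I_k^\mu$. Its stabiliser in $W_\mu$ is $W_\nu$, so
$x\mapsto w=w_Ax$ maps $\sD_\nu\cap W_\mu$ bijectively onto the words of
type $A$. In each block this is the correspondence described above, so
$\ell(x_k)=\inv(w^{(k)})$. Thus $\dq_\mu(x)=c(w)$, and $w_AT_x=w$, since
each of the $\ell(x)$ steps must swap an ascent. The right sides of
\eqref{def} and \eqref{sum} therefore agree.

Since $z_\mu\sH$ is induced, $y=\sum y_ww$ is the image of $z_\mu$ under a
homomorphism if and only if $yT_p=\ddq_ky$ whenever $p,p+1\in I_k^\mu$. By
\eqref{act} and the identity $1+(q-1)\dq_k=\dq_k\ddq_k$, this means
\[
y_{ws_p}=\dq_ky_w\ \text{ if }w_p<w_{p+1},\qquad
(\ddq_i-\ddq_k)y_w=0\ \text{ if }w_p=w_{p+1}=i.
\]
The first conditions say that $y_w=c(w)y_{w_B}$, where $B$ is the type of
$w$. In the second, $\ddq_i-\ddq_k$ is $0$ for equal parities and
$\pm(1+q)$ otherwise. So the second conditions hold if only types in
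$M(m|n,r)$ occur in $y$, and they force this if $1+q$ is not a zero
divisor.
\end{proof}

Let $E_{i,j}$ denote the matrix units. For $1\le h<N$, let $e_h$
(respectively $f_h$) be the sum of all $\phi_D$ such that $D-E_{h,h+1}$
(respectively $D-E_{h+1,h}$) is diagonal.

\begin{lemma}\label{ef}
For every word $w$ of length $r$,
\begin{align*}
e_h(w)&=\sum_{w=u\,(h+1)\,v}\dq_{h+1}^{\,|u|_{h+1}}\,\ddq_h^{\,|v|_h}\;
        u\,h\,v,\\
f_h(w)&=\sum_{w=u\,h\,v}\ddq_{h+1}^{\,|u|_{h+1}}\,\dq_h^{\,|v|_h}\;
        u\,(h+1)\,v.
\end{align*}
The sums run over the occurrences in $w$ of $h+1$ and of $h$, respectively.
\end{lemma}

\begin{proof}
For sorted $w$ these are instances of \eqref{sum}. In the first formula
$|v|_h=0$, and the altered block has $|u|_{h+1}$ inversions. In the second
$|u|_{h+1}=0$, and the altered block has $|v|_h$ inversions.

Every word is reached from a sorted one by swapping ascents, and $e_h,f_h$
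commute with $T_p$. So let $w_p<w_{p+1}$. It suffices to show that $T_p$
sends each term of the sum for $w$ to the term for $ws_p$ in which the same
(possibly moved) letter is altered.

Suppose that $(w_p,w_{p+1})=(h,h+1)$ and that one of these two letters is
altered. Then both terms involve the same word, which has equal letters in
places $p$ and $p+1$. For $e_h$, the operator $T_p$ multiplies this word by
$\ddq_h$, and the swap raises $|v|_h$ by one. For $f_h$, it multiplies the
word by $\ddq_{h+1}$, and the swap raises $|u|_{h+1}$ by one. So the terms
match. In all other cases the altered word still has an ascent at $p$,
which $T_p$ swaps, and neither exponent changes.
\end{proof}

\section{Multiplication formulas for the $q$-Schur superalgebra}

Put $A^\pm_{h,k}=A\pm(E_{h,k}-E_{h+1,k})$. As usual, $\phi_B$ is read as
$0$ when $B\notin M(m|n,r)$.

\begin{theorem}[{\cite[Theorem 4.1]{DGZ}}]\label{mult}
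Let $A\in M(m|n,r)$ and $1\le h<N$. Let $D_h^+$ and $D_h^-$ be the matrices
with column sums $\ro(A)$ for which $D_h^+-E_{h,h+1}$ and
$D_h^--E_{h+1,h}$ are diagonal. Put
\[
\alpha_k=\sum_{j<k}a_{h+1,j},\qquad \beta_k=\sum_{j>k}a_{h,j}.
\]
Then, in $\sS_R(m|n,r)$,
\begin{align*}
(1)\quad \phi_{D_h^+}\phi_A=e_h\phi_A
&=\sum_{k:\ a_{h+1,k}\ge1}\dq_{h+1}^{\,\alpha_k}\,\ddq_h^{\,\beta_k}\,
\qn{a_{h,k}+1}_{q_h}\,\phi_{A^+_{h,k}},\\
(2)\quad \phi_{D_h^-}\phi_A=f_h\phi_A
&=\sum_{k:\ a_{h,k}\ge1}\ddq_{h+1}^{\,\alpha_k}\,\dq_h^{\,\beta_k}\,
\qn{a_{h+1,k}+1}_{q_{h+1}}\,\phi_{A^-_{h,k}}.
\end{align*}
\end{theorem}

\begin{proof}
The first equalities hold because $\phi_D\phi_A=0$ unless $\co(D)=\ro(A)$.
Only matrices $B\in M(m|n,r)$ with $\co(B)=\co(A)$ can occur in the
products. Fix such a $B$.

(1) By Lemmas \ref{basis} and \ref{ef}, the coefficient of $\phi_B$ in
$e_h\phi_A$ is
\[
\sum c\bigl(u\,(h+1)\,v\bigr)\,\dq_{h+1}^{\,|u|_{h+1}}\,\ddq_h^{\,|v|_h},
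\]
summed over the factorisations $w_B=u\,h\,v$ for which $u\,(h+1)\,v$ has
type $A$. If the displayed $h$ lies in block $k$, this condition says that
$B=A^+_{h,k}$. The displayed letter is then any one of the $a_{h,k}+1$
consecutive $h$'s in that block. If $t$ of them follow it, then
\[
c\bigl(u\,(h+1)\,v\bigr)=\dq_k^{\,t},\qquad |u|_{h+1}=\alpha_k,\qquad
|v|_h=\beta_k+t .
\]
So the coefficient is
\[
\dq_{h+1}^{\,\alpha_k}\,\ddq_h^{\,\beta_k}
\sum_{t=0}^{a_{h,k}}(\dq_k\ddq_h)^t .
\]
If the letters $h$ and $k$ have the same parity, then $\dq_k\ddq_h=q_h$. If
not, then $a_{h,k}=0$, since $B\in M(m|n,r)$. Either way the sum is
$\qn{a_{h,k}+1}_{q_h}$.

(2) Now $w_B=u\,(h+1)\,v$ with $u\,h\,v$ of type $A$. So $B=A^-_{h,k}$, and
the displayed letter is one of the $a_{h+1,k}+1$ letters $h+1$ in block
$k$. If $t$ of them precede it, then $c(u\,h\,v)=\dq_k^{\,t}$,
$|u|_{h+1}=\alpha_k+t$ and $|v|_h=\beta_k$. The coefficient is
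$\ddq_{h+1}^{\,\alpha_k}\dq_h^{\,\beta_k}
\sum_{t=0}^{a_{h+1,k}}(\dq_k\ddq_{h+1})^t$, and the sum equals
$\qn{a_{h+1,k}+1}_{q_{h+1}}$ for the same reason.
\end{proof}

The statement in \cite{DGZ} is the case $R=\mathbb Z[\upsilon^{\pm1}]$,
$q=\upsilon^2$. Taking $n=0$ gives the formulas of \cite{BLM}.

\section{Semisimplicity of $q$-Schur superalgebras}

From here on $R=F$ is a field, $m,n\ge1$, and $\sS=\sS_F(m|n,r)$. Let
$l\ge2$ be the least positive integer with $\qn l_q=0$, and put $l=\infty$
if there is none. For $q\ne1$, this is the multiplicative order of $q$. For
$s\ge1$, each of $\qn s_q$ and $\qn s_{q^{-1}}$ vanishes exactly when
$l\mid s$.

\begin{lemma}\label{11}
If $m=n=1$ and $l\nmid r$, then $\sS$ is a product of $r$ copies of the
matrix algebra $M_2(F)$.
\end{lemma}

\begin{proof}
Write $e=e_1$, $f=f_1$, and $1_a=1_{(a,b)}$, where $a+b=r$. The basis
elements with column sums $(a,b)$ are $1_a$, $e1_a$, $f1_a$ and an element
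$\psi_a$, with matrices
\[
\begin{pmatrix}a&0\\0&b\end{pmatrix},\quad
\begin{pmatrix}a&1\\0&b-1\end{pmatrix},\quad
\begin{pmatrix}a-1&0\\1&b\end{pmatrix},\quad
\begin{pmatrix}a-1&1\\1&b-1\end{pmatrix};
\]
a matrix with a negative entry gives $0$ and is omitted. Thus
$\dim\sS=4r$. Theorem \ref{mult} gives $e^2=f^2=0$ and
\[
ef1_a=\qn a_q1_a-q^{-1}\psi_a,\qquad fe1_a=\qn b_{q^{-1}}1_a+\psi_a .
\]
So $e$, $f$ and the $1_a$ generate $\sS$, and
$(q\,ef+fe)1_a=q^{1-b}\qn r_q1_a$, where $\qn r_q\ne0$.

For $0\le a<r$, put $x=e1_a=1_{a+1}x$. Since $ex=0$, the element $efx$ is a
nonzero multiple of $x$. Hence $x$ and $fx$ form a basis of a left ideal
$L_a$, on which $e$ and $f$ act as nonzero multiples of the two
off-diagonal matrix units. So $L_a$ is absolutely simple. The $L_a$ are
pairwise nonisomorphic, as $1_jL_a\ne0$ exactly for $j=a,a+1$. Therefore
$\sS\to\prod_a\End_F(L_a)$ is onto, and both sides have dimension $4r$.
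\end{proof}

For the next lemma we need MacMahon's formula
\cite[Proposition 1.7.1]{St}. With $\qn s_t^!=\qn1_t\cdots\qn s_t$ and $t$
an indeterminate, it states that
\[
\sum_wt^{\inv(w)}=\frac{\qn r_t^!}{\qn{\la_1}_t^!\cdots\qn{\la_N}_t^!},
\]
where $w$ runs over the words with $|w|_i=\la_i$ for all $i$. For two
letters this is a Gaussian polynomial $\qb rb_t\in\mathbb Z[t]$.

\begin{lemma}\label{rad}
Suppose that $l\le r$, and that $N\ge3$ or $l\mid r$. Then
$\phi_A\sS\phi_A=0$ for some $A\in M(m|n,r)$ whose off-diagonal entries are
less than $l$.
\end{lemma}

\begin{proof}
Let $b$ be the remainder of $r$ modulo $l$. If $N\ge3$, choose distinct
letters $i,j,k$ with $i,j$ of the same parity. If $N=2$, then $b=0$, and we
take $i=j=1$ and $k=2$. Put
\[
A=(r-b-1)E_{i,i}+bE_{j,i}+E_{k,i}\in M(m|n,r),
\]
and let $\la=\ro(A)$, $\mu=\co(A)$. Then $z_\mu\sH$ is spanned by the word
$z_\mu=ii\cdots i$, on which every $T_p$ acts by $\ddq_i$. By \eqref{sum},
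$\phi_A(z_\mu)=\sum\dq_i^{\,\inv(w)}w$, summed over all words
$w=z_\la T_d$ with $d\in\sD_\la$.

Let $\psi\in\sS$, and write $1_\mu\psi(z_\la)=\gamma z_\mu$. Then
$1_\mu\psi(w)=\gamma\,\ddq_i^{\,\inv(w)}z_\mu$ for each of these words. By
MacMahon's formula,
\[
1_\mu\psi\phi_A(z_\mu)=\gamma\sum_wq_i^{\inv(w)}z_\mu
=\gamma\,\qn{r-b}_{q_i}\qb rb_{q_i}z_\mu=0,
\]
since $l\mid r-b$. Hence $\phi_A\psi\phi_A=\phi_A1_\mu\psi\phi_A=0$.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.4]{DGZ}} for $q\ne1$]\label{ss}
For $m,n\ge1$, the algebra $\sS_F(m|n,r)$ is semisimple exactly in the
following cases:
\begin{enumerate}
\item $l=\infty$;
\item $r<l<\infty$;
\item $m=n=1$, $l<\infty$ and $l\nmid r$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $r=1$, then $\sS\cong M_N(F)$. Suppose that $2\le r<l\le\infty$. Then
$\qn r_q^!\ne0$, so $\sH$ is semisimple \cite[Corollary 3.44]{Ma}. Also
$1+q\neq0$, so $\sS=\End_\sH(\fT)$, which is semisimple. Case (3) is Lemma
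\ref{11}. In all remaining cases, Lemma \ref{rad} provides a nonzero left
ideal $\sS\phi_A$ with square zero.
\end{proof}

\section{The infinitesimal and little subalgebras}

Assume that $l<\infty$, and let $M_l$ consist of the matrices in
$M(m|n,r)$ with off-diagonal entries less than $l$. Fix nonzero scalar
multiples $[A]$ of the $\phi_A$, for instance the normalised basis of
\cite[\S4]{DGZ}. For $A\in M_l$, let $\bar\xi_A$ be the sum of the $[A']$
over all $A'\in M_l$ that agree with $A$ off the diagonal and are congruent
to $A$ modulo $l$ on it. The \emph{infinitesimal} and \emph{little}
$q$-Schur superalgebras of \cite[\S6]{DGZ} are spanned by the $[A]$ and by
the $\bar\xi_A$, respectively, for $A\in M_l$. So the next result, with
Theorem \ref{ss}, contains their semisimplicity criterion
\cite[Theorem 6.4]{DGZ}.

\begin{theorem}\label{little}
Let $\sB$ be a unital subalgebra of $\sS$ containing $\bar\xi_A$ for all
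$A\in M_l$. Then $\sB$ is semisimple if and only if $\sS$ is.
\end{theorem}

\begin{proof}
If $r<l$, then $\bar\xi_A=[A]$ for all $A\in M(m|n,r)$, so $\sB=\sS$.
Suppose that $m=n=1$ and $l\nmid r$. Summing suitable $\bar\xi_A$, we find
in $\sB$ elements $\sum_a\kappa_ae1_a$ and $\sum_a\kappa'_af1_a$ with all
$\kappa_a,\kappa'_a\ne0$. So the modules $L_a$ of Lemma \ref{11} stay
simple over $\sB$. Their direct sum is faithful, and hence $\sB$ is
semisimple.

In the remaining cases take $A,\la,\mu$ as in the proof of Lemma \ref{rad},
and put $y=\bar\xi_A$. A matrix is determined by its off-diagonal entries
together with either its row sums or its column sums. Hence
$1_\la y=[A]=y1_\mu$. If $\sB$ were semisimple, we would have $y=yy'y$ for
some $y'\in\sB$. Then $[A]=1_\la yy'y1_\mu=[A]y'[A]=0$, a contradiction.
\end{proof}

\appendix
\section{The parameter $q=-1$}

In \cite[Lemma 2.1]{DGZ}, the algebra $\End_\sH(\fT)$ is identified with
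the specialisation having basis $\{\phi_A\}$, and the later computations
there use this basis. By Lemma \ref{basis}, the identification is valid
over any field in which $q\ne-1$.

At $q=-1$ the two algebras must be kept apart. Here $\dq_i=1$ and
$\ddq_i=-1$ for every letter, so $\End_\sH(\fT)$ is the ordinary $q$-Schur
algebra $\sS_F(N|0,r)$. For $m=n=1$ and $r=2$ it has dimension $10$, while
$\sS_F(1|1,2)$ has dimension $8$. The analogous collapse for $q=1$ in
characteristic $2$ is noted in \cite[\S1.3]{HKN}.

Theorem \ref{ss} holds for the specialisation, as proved above, but its
case (3) can fail for the larger algebra. Let $F$ have odd characteristic
$p$, and take $q=-1$, $m=n=1$ and $r=2p+1$. Apply the computation of Lemma
\ref{rad} to $(r-2)E_{1,1}+2E_{2,1}\in M(2|0,r)$. The sum over words is now
\[
\qb{2p+1}{2}_t=\qn{2p+1}_t\,\qn p_{t^2},
\]
which takes the value $p=0$ at $t=-1$. So $\End_\sH(\fT)$ is not
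semisimple, although $l=2$ does not divide $r$.

\end{document}
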